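\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\dot H^{s_k}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\T}{T^{\ast}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Concentration for Supercritical gKdV]{Concentration without the Type II Hypothesis for Supercritical Generalized KdV Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every $H^1$ solution of a supercritical generalized Korteweg-de Vries equation that blows up at a finite time $\T$ is shown to concentrate its critical norm, along a sequence of times, in windows of size $(\T-t)^{1/3}$. No bound on that norm is assumed. For $H^1$ solutions of type II and of any size, the concentration holds at all times. We also prove that the critical norm diverges when the blow-up rate is close to self-similar, and we obtain concentration for large type II solutions of infinite energy.
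\end{abstract}

\maketitle

\section{Introduction}

This paper concerns singular solutions of the focusing generalized Korteweg-de Vries (gKdV) equation
\begin{equation}\label{gkdv}
\begin{cases}
\partial_t u+\partial_x^3u+\partial_x f(u)=0, & x\in\R,\ t>0,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $u$ is real and $f(u)=u^{k+1}$ for an integer $k>4$. Our results in the energy space also hold for $f(u)=|u|^ku$ with any real $k>4$, and we treat the two cases together.

The map $u\mapsto\lambda^{2/k}u(\lambda x,\lambda^3t)$ takes solutions to solutions. It preserves the norms of the critical spaces
\[
\Hs(\R)\subset L^{k/2}(\R),\qquad s_k=\frac12-\frac2k .
\]
Kenig, Ponce and Vega \cite{KPV93} proved local well-posedness in $\Hs$ and in $H^1$; see also Farah and Pastor \cite{FPa}, and Strunk \cite{St} for real $k$. Solutions in $H^1$ conserve the $L^2$ norm and the energy
\[
\cE[u]=\int u_x^2-2F(u)\,dx,\qquad F(u)=\frac{uf(u)}{k+2}.
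\]
If the maximal time $\T$ of such a solution is finite, then $\|u_x(t)\|_{L^2}\to\infty$ as $t\uparrow\T$, and we call $u$ an \emph{$H^1$ blow-up solution}. Building on work of Koch \cite{Ko}, Lan \cite{La} constructed an open set of these solutions for real $k$ slightly larger than $4$. They are expected to exist for all $k>4$.

For $k=4$, concentration of mass at the blow-up time was studied in \cite{KPV00,Pi}. For $k>4$ the critical norm is not conserved, and a blow-up solution is said to be of \emph{type II} if it stays bounded in $\Hs$. For integer $k$, let $\delta_0>0$ be the supremum of those $\delta$ for which all data with $\|u_0\|_{\Hs}<\delta$ give global solutions with finite global Strichartz norms. Following Keraani \cite{Ke}, Farah and Pigott proved the result below. To our knowledge it is the only general concentration theorem available for $k>4$.

\begin{theorem}[{\cite[Theorem 1.5]{FP}}]\label{thm:FP}
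Let $k>4$ be an integer and let $u\in C([0,\T);\Hs)$ be a solution with maximal time $\T<\infty$. Suppose that
\begin{equation}\label{small}
\delta_0\le\|u(t)\|_{\Hs}\le\tfrac{3\sqrt2}{4}\,\delta_0\qquad\text{for all }t\in[0,\T).
\end{equation}
If $\lambda(t)>0$ and $\lambda(t)^{-1}(\T-t)^{1/3}\to0$, then for some $x(t)\in\R$,
\begin{equation}\label{FPconc}
\liminf_{t\uparrow\T}\int_{|x-x(t)|\le\lambda(t)}|D_x^{s_k}u(x,t)|^2\,dx\ge\delta_0^2 .
\end{equation}
\end{theorem}

The upper bound in \eqref{small} ensures that only one nonlinear profile is singular, and the proof in \cite{FP} depends on this. Even the weaker type II hypothesis is restrictive, since it fails for all of Lan's solutions. Our purpose is to dispense with both assumptions. We first introduce the quantities that appear in the statements.

\begin{definition}\label{def}
Let $X$ be $L^{k/2}(\R)$ or $\Hs(\R)$. The zero energy threshold of $X$ is
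\[
\kappa_X=\inf\Big\{\|g\|_X:\ g\in H^1\setminus\{0\},\ \int g_x^2\le\frac{2}{k+2}\int|g|^{k+2}\Big\}.
\]
For an interval $I$ let $\|g\|_{X(I)}=\inf\{\|G\|_X: G=g\text{ on }I\}$ be the usual restriction norm, and set
\[
\cC_X(g,r)=\sup_{y\in\R}\|g\|_{X([y-r,y+r])}.
\]
\end{definition}

We write $\kappa=\kappa_{\Hs}$. In Section \ref{review} we check that
\begin{equation}\label{constants}
(\kappa_{L^{k/2}})^{k/2}=\frac{2\pi\sqrt{2k+4}}{k+4},\qquad\text{and}\qquad\kappa\ge\delta_0\ \text{ for integer }k .
\end{equation}
At $k=4$ the first expression equals the mass of the ground state. The following is our main result.

\begin{theorem}[Concentration]\label{thm:main}
Let $X$ be $L^{k/2}$ or $\Hs$, and let $0<a<\kappa_X$. There is $L=L(k,a)$ such that every $H^1$ blow-up solution has the following properties.
\begin{itemize}
\item[$(i)$] There are times $t_n\uparrow\T$ with $\cC_X\big(u(t_n),L(\T-t_n)^{1/3}\big)>a$.
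\item[$(ii)$] For all $t$ close to $\T$ we have $\cC_X(u(t),Lr(t))>a$, where
\[
r(t)=\min\Big\{\|u_0\|_{L^2}(\T-t)^{\frac{k+4}{6k}},\ \|u(t)\|_{L^{k/2}}^{\frac{k^2}{2k+8}}(\T-t)^{\frac13}\Big\}.
\]
\end{itemize}
\end{theorem}

For the quantity used in Theorem \ref{thm:FP} we obtain the next statement.

\begin{theorem}\label{thm:all}
Let $u$ be an $H^1$ blow-up solution, and let $\lambda(t)>0$ satisfy $\lambda(t)^{-1}\|u(t)\|_{\Hs}^k(\T-t)^{1/3}\to0$. Then for some $x(t)\in\R$,
\[
\liminf_{t\uparrow\T}\int_{|x-x(t)|\le\lambda(t)}|D_x^{s_k}u(x,t)|^2\,dx\ge\kappa^2 .
\]
In particular, for $u_0\in H^1$, Theorem \ref{thm:FP} holds for all type II solutions, without \eqref{small} and with $\kappa$ in place of $\delta_0$.
\end{theorem}

\begin{remark}
Lan's solutions satisfy $\|u(t)\|_{L^\infty}\lesssim(\T-t)^{-2/(3k)}$. Their $L^{k/2}$ norm on windows of size $o((\T-t)^{1/3})$ therefore tends to zero, so for these $k$ the window in Theorem \ref{thm:main} $(i)$ has the optimal order.
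\end{remark}

For radial solutions of intercritical Schr\"odinger equations, Merle and Rapha\"el \cite{MR} showed that the critical norm must diverge at a finite blow-up time. The absence of such a result for \eqref{gkdv} is pointed out in \cite{FP}. Since our concentration argument needs no bound on the critical norm, it can be used to bound that norm from below. Put
\[
\cH[g]=\int g_x^2+|g|^{k+2}\,dx,\qquad\alpha=\frac{k+4}{3k},\qquad\gamma_k=\frac{k+4}{3(k-4)} .
\]
We shall see that $\cH[u(t)]\gtrsim(\T-t)^{-\alpha}$, which is the self-similar rate. The average excess over this rate is
\[
\beta(t)=(\T-t)^{\alpha-1}\int_t^{\T}\cH[u(t')]\,dt'\in(0,\infty].
\]

\begin{theorem}[Growth of the Critical Norm]\label{thm:growth}
Let $u$ be an $H^1$ blow-up solution.
\begin{itemize}
\item[$(i)$] If $\liminf_{t\uparrow\T}\beta(t)<\infty$, then $\|u(t)\|_{L^{k/2}}\to\infty$ as $t\uparrow\T$.
\item[$(ii)$] If $\beta(t)\lesssim|\log(\T-t)|^\gamma$ near $\T$ for some $\gamma\ge0$, then near $\T$,
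\[
\|u(t)\|_{\Hs}^2\gtrsim|\log(\T-t)|^{1-\frac{\gamma}{\gamma_k}},\qquad
\|u(t)\|_{L^{k/2}}^{k/2}\gtrsim|\log(\T-t)|^{1-\frac{k\gamma}{4\gamma_k}} .
\]
\end{itemize}
In particular, no $H^1$ blow-up solution of type II satisfies
\[
\|u_x(t)\|_{L^2}^2\lesssim(\T-t)^{-\alpha}|\log(\T-t)|^{\gamma}\quad\text{near }\T,\text{ with }\gamma<\gamma_k .
\]
\end{theorem}

For $\gamma=0$ these are the rates produced by a self-similar tail $|x|^{-2/k}$ cut off at $|x|=(\T-t)^{1/3}$. Our last result treats data that lie only in $\Hs$. Here $P_{>N}$ is the Fourier projection to $|\xi|>N$.

\begin{theorem}\label{thm:rough}
Let $k$, $u$ and $\lambda$ be as in Theorem \ref{thm:FP}, without assuming \eqref{small}.
\begin{itemize}
\item[$(i)$] If $\liminf_{t\uparrow\T}\|u(t)\|_{\Hs}<\infty$, then \eqref{FPconc} holds with $\limsup$ in place of $\liminf$.
\item[$(ii)$] If $u$ is of type II and $\lim_{N\to\infty}\limsup_{t\uparrow\T}\|P_{>N}u(t)\|_{\Hs}<\sqrt2\,\delta_0$, then \eqref{FPconc} holds.
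\end{itemize}
\end{theorem}

Part $(ii)$ contains Theorem \ref{thm:FP}, and neither part limits the size of $\|u(t)\|_{\Hs}$.

\begin{remark}
One expects that type II blow-up never occurs. We prove this only in the range of rates covered by Theorem \ref{thm:growth}. We also do not know whether the sequences of times in Theorem \ref{thm:main} $(i)$ and Theorem \ref{thm:rough} $(i)$ can always be replaced by all times.
\end{remark}

The use of Weinstein's sharp Gagliardo-Nirenberg inequality \cite{We} to prove concentration is classical for the critical Schr\"odinger equation \cite{MT,HK}. Guo \cite{Gu} extended it to type II solutions of supercritical Schr\"odinger equations, and $\kappa$ is the analogue of the constant found there. Holmer and Roudenko \cite{HR} obtained concentration without a type II hypothesis for the radial cubic equation in three dimensions. The additional step here is Proposition \ref{prop}. It shows that in the absence of concentration at scale $r$, the quantity $\cH[u]$ is controlled by a mollification of $u$ at that scale, and so grows by at most a fixed factor in time $r^3$. In Theorem \ref{thm:growth}, the idea of summing scale-invariant lower bounds for the local mass comes from \cite{MR}. Mizoguchi and Souplet \cite{MS} proved a related statement for the heat equation.

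\subsection{Organization}
Section \ref{notation} fixes notation. Section \ref{review} collects the known results that we use and verifies \eqref{constants}. The key a priori estimate is proved in Section \ref{apriori}. Theorems \ref{thm:main} and \ref{thm:all} are proved in Section \ref{conc}, Theorem \ref{thm:growth} in Section \ref{growth}, and Theorem \ref{thm:rough} in Section \ref{rough}.

\section{Notation}\label{notation}

The letters $c$ and $C$ stand for positive constants, and $A\lesssim B$ means $A\le CB$. Constants depend only on $k$ and, where it is present, on $a$. The exceptions are those in Theorem \ref{thm:growth} and Section \ref{rough}, which may depend on the solution and on the sequences chosen.

The operator $D_x^s$ has symbol $|\xi|^s$, and $V(t)=e^{-t\partial_x^3}$. We regard $\Hs$ as a subspace of $L^{k/2}$, with norm
\begin{equation}\label{gagliardo}
\|g\|_{\Hs}^2=\|D_x^{s_k}g\|_{L^2}^2=c_k\iint\frac{|g(x)-g(x')|^2}{|x-x'|^{1+2s_k}}\,dx\,dx' .
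\end{equation}
The Sobolev inequality gives $\cC_{L^{k/2}}(g,r)\lesssim\cC_{\Hs}(g,r)$. For a time interval $I$ we write $S(I)=L_x^{5k/4}L_I^{5k/2}$, and we set $\|u\|_{S(I)}=\infty$ if $I$ is not contained in the lifespan of $u$. Given a solution $u$ and a function $\lambda$, we put
\[
\Gamma(t)=\sup_{y\in\R}\int_{|x-y|\le\lambda(t)}|D_x^{s_k}u(x,t)|^2\,dx .
\]
In Theorems \ref{thm:all} and \ref{thm:rough} it suffices to bound $\Gamma$ from below, since $x(t)$ can be chosen to attain this supremum up to an error $\T-t$.

\section{Review of Known Results}\label{review}

We start with the variational inequalities. Integrating the derivative of $|g|^{(k+4)/2}$ gives
\begin{equation}\label{sup}
\|g\|_{L^\infty}\lesssim\cH[g]^{\frac{2}{k+4}} .
\end{equation}
A case of the inequality of Sz.-Nagy \cite{Na} states that
\[
\int|g|^{k+2}\le\Big(\frac{k+4}{4\pi}\Big)^2\|g\|_{L^{k/2}}^k\int g_x^2,
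\]
with sharp constant. (This is Wirtinger's inequality for $|g|^{(k+4)/4}$, viewed as a function of the variable $\int_{-\infty}^x|g|^{k/2}$.) It gives the first formula in \eqref{constants}, and then $\kappa>0$ by the Sobolev inequality. Applying Definition \ref{def} to a suitable multiple of $g$, we get
\begin{equation}\label{GN}
\frac{2}{k+2}\int|g|^{k+2}\le\Big(\frac{\|g\|_X}{\kappa_X}\Big)^k\int g_x^2\qquad\text{for all }g\in H^1 .
\end{equation}

In the rest of this section $k$ is an integer and $f(u)=u^{k+1}$. By \cite{KPV93,FPa}, each datum in $\Hs$ has a unique maximal solution, which lies in $S(I)$ for compact subintervals $I$ of its lifespan. The blow-up criterion states that the $S$ norm is infinite near any finite endpoint of the lifespan. We also recall from \cite{KPV93} the estimates
\begin{gather*}
\|V(t)g\|_{L^5_xL^{10}_t}\lesssim\|g\|_{L^2},\\
\Big\|\partial_x\int_0^tV(t-t')h(t')\,dt'\Big\|_{L^\infty_tL^2_x\cap L^5_xL^{10}_t}\lesssim\|h\|_{L^1_xL^2_t}.
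\end{gather*}
By H\"older's inequality, $\|\partial_x^m(u^{k+1})\|_{L^1_xL^2_I}\lesssim\|u\|_{S(I)}^k\|\partial_x^mu\|_{L^5_xL^{10}_I}$ for $m=0,1$. Dividing $I$ into intervals on which the $S$ norm is small gives the usual persistence of regularity. Namely, if $u_0\in H^1$, $0\in I$ and $u\in S(I)$, then $u\in L^\infty_IH^1$ and $\partial_x^m(u^{k+1})\in L^1_xL^2_I$ for $m=0,1$. In particular the lifespans in $H^1$ and in $\Hs$ agree.

\begin{lemma}
We have $\kappa\ge\delta_0$.
\end{lemma}

\begin{proof}
Otherwise some $g$ admissible in Definition \ref{def} has $\|g\|_{\Hs}<\delta_0$. Let $u_0=(1+\varepsilon)|g|$ with $\varepsilon>0$ small. Then $\cE[u_0]<0$, and $\|u_0\|_{\Hs}<\delta_0$ by \eqref{gagliardo}. The solution lies in $S(\R)$, so by the estimates above $V(-t)u(t)$ converges in $H^1$ as $t\to\infty$. Linear dispersion then gives $\|u(t)\|_{L^{k+2}}\to0$. Hence $\cE[u_0]\ge0$, a contradiction.
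\end{proof}

The profile decomposition is needed only in Section \ref{rough}. Its linear part is due to Farah and Versieux.

\begin{theorem}[{\cite[Theorems 1.1, 1.3 and Proposition 4.1]{FP}}]\label{thm:profile}
Let $\{\phi_n\}$ be bounded in $\Hs$ and let $u_n$ be the solution with datum $\phi_n$. Along a subsequence there are $\psi^j\in\Hs$ and parameters $(h_n^j,x_n^j,t_n^j)\in(0,\infty)\times\R^2$ such that
\begin{equation}\label{orth}
\frac{h_n^i}{h_n^j}+\frac{h_n^j}{h_n^i}+\frac{|t_n^i-t_n^j|}{(h_n^i)^3}+\frac{|x_n^i-x_n^j|}{h_n^i}\to\infty\qquad(i\ne j)
\end{equation}
and $\sigma_n^j:=-t_n^j/(h_n^j)^3\to\sigma^j\in[-\infty,\infty]$. With $g_n^j\psi=(h_n^j)^{-2/k}\psi((\cdot-x_n^j)/h_n^j)$, the following hold.
\begin{itemize}
\item[$(a)$] We have $\sum_j\|\psi^j\|_{\Hs}^2<\infty$ and $\phi_n=\sum_{j\le J}g_n^jV(\sigma_n^j)\psi^j+R_n^J$, where $\lim_J\limsup_n\|V(t)R_n^J\|_{S(\R)}=0$.
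\item[$(b)$] There are maximal solutions $U^j$, each lying in $S$ on a neighborhood of $\sigma^j$ in $[-\infty,\infty]$, with $\|U^j(\sigma_n^j)-V(\sigma_n^j)\psi^j\|_{\Hs}\to0$.
\item[$(c)$] Put $U_n^j(t)=g_n^jU^j(\sigma_n^j+t/(h_n^j)^3)$. If $I_n\ni0$ are intervals such that $\limsup_n\|U_n^j\|_{S(I_n)}<\infty$ for every $j$, then along a subsequence $\|u_n\|_{S(I_n)}$ is bounded and
\[
\lim_{J\to\infty}\limsup_{n\to\infty}\Big\|u_n-\sum_{j\le J}U_n^j\Big\|_{S(I_n)}=0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:weak}
In \cite{FP} the hypothesis of $(c)$ includes a bound on $\|D_x^{s_k}U_n^j\|_{L^5_xL^{10}_{I_n}}$. This follows from the bound in $S(I_n)$ by subdivision; see \cite[Section 5]{FP}.

We use two standard consequences of \eqref{orth} for $i\ne j$, both checked on dense classes of functions. First, $g_n^iV(\sigma_n^i)\psi$ and $g_n^jV(\sigma_n^j)\psi'$ are asymptotically orthogonal for all $\psi,\psi'\in\Hs$. Second, if we apply to a fixed element of $S(\R)$ the $i$th change of space-time variables and then the inverse of the $j$th, the result tends weakly to zero.

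By the first fact and $(a)$, any weak limit point of $V(-\sigma_n^j)(g_n^j)^{-1}\phi_n$ has the form $\psi^j+R$ with $\|V(t)R\|_{S(\R)}=0$. Hence
\begin{equation}\label{weak}
V(-\sigma_n^j)(g_n^j)^{-1}\phi_n\rightharpoonup\psi^j\quad\text{in }\Hs .
\end{equation}
\end{remark}

\section{An A Priori Estimate in the Absence of Concentration}\label{apriori}

Throughout this section $X$ is $L^{k/2}$ or $\Hs$, and $0<a<\kappa_X$. We first localize \eqref{GN}. Truncating in amplitude allows us to do so without loss in the threshold and without any global bound on $\|g\|_X$.

\begin{lemma}\label{lem:coercive}
If $g\in H^1$ and $\cC_X(g,r)\le a$, then
\[
\cH[g]\lesssim|\cE[g]|+\int\min\{|g|,r^{-2/k}\}^{k+2}\,dx .
\]
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Write $K=\int g_x^2$ and $P=\frac2{k+2}\int|g|^{k+2}$. Choose $\varepsilon\in(0,1)$ so that
\[
\theta:=\frac{1+\varepsilon}{(1-\varepsilon)^2}\Big(\frac{a+\varepsilon}{\kappa_X}\Big)^k<1 .
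\]
Next choose a nonzero $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\int\chi^{k+2}\ge(1-\varepsilon)\int\chi^2$, and put $\chi_y=\chi(\cdot-y)$. For $h\ge1$ let $w=(|g|-h)_+\in H^1$.

We claim that if $h$ is large, depending only on $k$ and $a$, then
\begin{equation}\label{cut}
\|\chi_yw\|_X\le a+\varepsilon\qquad\text{for all }y\in\R .
\end{equation}
This is clear for $X=L^{k/2}$. For $X=\Hs$, choose $G$ equal to $g$ on $[y-1,y+1]$ with $\|G\|_{\Hs}\le a+\varepsilon/2$, and let $W=(|G|-h)_+$. Then $\chi_yw=\chi_yW$ and
\[
|(\chi_yW)(x)-(\chi_yW)(x')|\le|G(x)-G(x')|+W(x')\,|\chi_y(x)-\chi_y(x')| .
\]
By \eqref{gagliardo}, $\|\chi_yW\|_{\Hs}\le\|G\|_{\Hs}+C_\chi\|W\|_{L^2}$. Moreover
\[
\|W\|_{L^2}^2\le h^{2-k/2}\|G\|_{L^{k/2}}^{k/2}\lesssim h^{2-k/2}.
\]
Since $k>4$, this proves \eqref{cut}.

Now apply \eqref{GN} to $\chi_yw$ and integrate in $y$. The cross term vanishes because $\int\chi\chi'=0$, and we obtain
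\[
\frac{2}{k+2}\int\chi^{k+2}\int w^{k+2}\le\Big(\frac{a+\varepsilon}{\kappa_X}\Big)^k\Big(\int\chi^2\int w_x^2+\int(\chi')^2\int w^2\Big).
\]
Since $|w_x|\le|g_x|$ and $w^2\le h^{-k}|g|^{k+2}$, it follows that
\[
\frac{2}{k+2}\int w^{k+2}\le\frac1{1-\varepsilon}\Big(\frac{a+\varepsilon}{\kappa_X}\Big)^kK+C'_\chi h^{-k}P .
\]
From $|g|=w+\min\{|g|,h\}$ we get
\[
|g|^{k+2}\le(1+\varepsilon)w^{k+2}+C_\varepsilon h^{k+2}\min\{|g|,1\}^{k+2}.
\]
Fix $h$ so large that also $(1+\varepsilon)C'_\chi h^{-k}\le\varepsilon$. The last two displays give
\[
P\le\theta K+C\int\min\{|g|,1\}^{k+2}.
\]
As $K\le\cE[g]+P$ and $\theta<1$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop}
There is $C_0=C_0(k,a)\ge1$ with the following property. If $u$ is an $H^1$ solution on $[t_0,t_1]$ and $\cC_X(u(t),r)\le a$ for all $t\in[t_0,t_1]$, then
\[
\cH[u(t)]\le C_0\,e^{C_0(t-t_0)/r^3}\,\cH[u(t_0)]\qquad\text{for }t\in[t_0,t_1].
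\]
\end{proposition}

\begin{proof}
Again take $r=1$. Fix $0\le\varphi\in C_c^\infty(-1,1)$ with $\int\varphi=1$. For $\ell\in(0,1)$ let $\varphi_\ell=\ell^{-1}\varphi(\cdot/\ell)$, and put
\[
z=\varphi_\ell*u,\qquad Y(t)=\int|z(x,t)|^{k+2}\,dx .
\]
We have $\min\{|u|,1\}^{k+2}\lesssim|z|^{k+2}+|u-z|^2$ and $\|u-z\|_{L^2}\le\ell\|u_x\|_{L^2}$. By Lemma \ref{lem:coercive},
\[
\cH[u]\le C\big(|\cE[u]|+Y+\ell^2\cH[u]\big),
\]
with $C$ independent of $\ell$. Fix $\ell$ with $C\ell^2\le1/2$. Conservation of energy gives
\begin{equation}\label{HY}
\cH[u(t)]\lesssim|\cE[u(t_0)]|+Y(t).
\end{equation}

By \eqref{gkdv}, $z_t=-\varphi_\ell'''*u-\varphi_\ell'*f(u)$, so $z$ is $C^1$ in time with values in $H^1$. H\"older's inequality gives $\|z\|_{L^\infty}\lesssim\cC_{L^{k/2}}(u,1)\lesssim1$. By the inequalities of H\"older and Young,
\begin{align*}
|Y'|&\lesssim\|z\|_{L^{k+2}}^{k+1}\|\varphi_\ell'''\|_{L^1}\|u\|_{L^{k+2}}
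+\|z\|_{L^\infty}^k\|z\|_{L^{k+2}}\|\varphi_\ell'\|_{L^1}\|u\|_{L^{k+2}}^{k+1}\\
&\lesssim\|u\|_{L^{k+2}}^{k+2}\lesssim|\cE[u(t_0)]|+Y .
\end{align*}
Since $|\cE[u(t_0)]|+Y(t_0)\le2\cH[u(t_0)]$, Gronwall's inequality and \eqref{HY} finish the proof.
\end{proof}

From now on we write $A_0=C_0e^{C_0}$.

\begin{corollary}\label{cor:rate}
Every $H^1$ blow-up solution satisfies $\cH[u(t)]\ge c(\T-t)^{-\alpha}$ on $[0,\T)$, with $c=c(k)$.
\end{corollary}

\begin{proof}
Take $X=L^{k/2}$ and $a=\kappa_X/2$. Fix $t_0$ and put $r=c_1\cH[u(t_0)]^{-k/(k+4)}$. By \eqref{sup}, if $c_1=c_1(k)$ is small, then $\cH[g]\le2A_0\cH[u(t_0)]$ implies $\cC_X(g,r)\le a$. Proposition \ref{prop} and a continuity argument give $\cH[u(t)]\le A_0\cH[u(t_0)]$ for $t_0\le t<\min\{t_0+r^3,\T\}$. Since $\cH[u(t)]\to\infty$ as $t\uparrow\T$, we conclude that $\T-t_0\ge r^3$.
\end{proof}

\section{Concentration}\label{conc}

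\begin{proof}[Proof of Theorem \ref{thm:main}]
$(i)$ Take $L>1$ with $L^{3\alpha}>A_0$. Suppose that for some $t_0<\T$,
\[
\cC_X\big(u(t),L(\T-t)^{1/3}\big)\le a\qquad\text{for all }t\in[t_0,\T).
\]
Define $t_j$ by $\T-t_j=L^{-3j}(\T-t_0)$, and let $r_j=(\T-t_j)^{1/3}$. For $t\in[t_j,t_{j+1}]$ we have $L(\T-t)^{1/3}\ge r_j$, so $\cC_X(u(t),r_j)\le a$. Since $t_{j+1}-t_j\le r_j^3$, Proposition \ref{prop} gives $\cH[u(t_{j+1})]\le A_0\cH[u(t_j)]$. Together with Corollary \ref{cor:rate}, this yields
\[
c\,L^{3\alpha j}(\T-t_0)^{-\alpha}\le\cH[u(t_j)]\le A_0^j\,\cH[u(t_0)],
\]
which is false for large $j$.

$(ii)$ For $t$ close to $\T$, $\cH[u(t)]$ is so large that the energy term in Lemma \ref{lem:coercive} can be absorbed. For any $\rho>0$ we have
\[
\min\{|u|,\rho^{-2/k}\}^{k+2}\le\min\big\{\rho^{-2}u^2,\ \rho^{-3\alpha}|u|^{k/2}\big\}.
\]
So if $\cC_X(u(t),\rho)\le a$, then
\[
(\T-t)^{-\alpha}\lesssim\cH[u(t)]\lesssim\min\big\{\rho^{-2}\|u_0\|_{L^2}^2,\ \rho^{-3\alpha}\|u(t)\|_{L^{k/2}}^{k/2}\big\}.
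\]
This says that $\rho\le C r(t)$ with $C=C(k,a)$. Any $L>C$ has the required property.
\end{proof}

The next lemma compares the restriction norm with the integral in \eqref{FPconc}.

\begin{lemma}\label{lem:compare}
If $g\in\Hs$, $y\in\R$ and $R\ge4r>0$, then
\[
\|g\|_{\Hs([y-r,y+r])}\le\|D_x^{s_k}g\|_{L^2([y-R,y+R])}+C(r/R)^{2/k}\|g\|_{\Hs}.
\]
\end{lemma}

\begin{proof}
We may assume $y=0$ and $r=1$. Write $g=c|x|^{s_k-1}*D_x^{s_k}g=g_1+g_2$, where $g_1$ and $g_2$ come from the restrictions of $D_x^{s_k}g$ to $|x|\le R$ and to $|x|>R$. Then $\|g_1\|_{\Hs}=\|D_x^{s_k}g\|_{L^2([-R,R])}$. Since $s_k<1/2$, the Cauchy-Schwarz inequality gives
\[
|g_2(x)|+|g_2'(x)|\lesssim R^{s_k-1/2}\|g\|_{\Hs}=R^{-2/k}\|g\|_{\Hs}\qquad\text{for }|x|\le2 .
\]
Take $\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Then $g_1+\zeta g_2$ agrees with $g$ on $[-1,1]$, and its norm obeys the stated bound.
\end{proof}

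\begin{proof}[Proof of Theorem \ref{thm:all}]
Fix $0<a<\kappa$ and write $B(t)=\|u(t)\|_{\Hs}$. By Theorem \ref{thm:main} $(ii)$, for $t$ close to $\T$ we have $\cC_{\Hs}(u(t),Lr(t))>a$. In particular $B(t)>a$. As $k^2/(2k+8)<k/2$, it follows that $r(t)\lesssim B(t)^{k/2}(\T-t)^{1/3}$. Therefore $r(t)/\lambda(t)\to0$, and Lemma \ref{lem:compare} gives
\[
a<\Gamma(t)^{1/2}+C\Big(\frac{B(t)^k(\T-t)^{1/3}}{\lambda(t)}\Big)^{2/k}.
\]
Let $t\uparrow\T$ and then $a\uparrow\kappa$.
\end{proof}

\section{Growth of the Critical Norm}\label{growth}

We show that the mass concentrated at each scale remains localized up to the blow-up time, and then add the contributions of all scales. Define the scale-invariant local mass
\[
m(g,R)=R^{-2s_k}\sup_{|I|=R}\int_Ig^2\,dx,
\]
where $I$ ranges over intervals.

\begin{lemma}\label{lem:hardy}
For $g\in\Hs$,
\[
\int_0^\infty m(g,R)\,\frac{dR}R\lesssim\|g\|_{\Hs}^2,\qquad
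\int_0^\infty m(g,R)^{k/4}\,\frac{dR}R\lesssim\|g\|_{L^{k/2}}^{k/2}.
\]
\end{lemma}

\begin{proof}
Let $g^*$ be the decreasing rearrangement of $|g|$ on $(0,\infty)$. Then $m(g,R)\le R^{-2s_k}\int_0^R(g^*)^2$. By Fubini's theorem, the first integral is at most a constant times
\[
\int_0^\infty x^{-2s_k}g^*(x)^2\,dx=\|g\|_{L^{k/2,2}}^2,
\]
and $\Hs$ embeds in the Lorentz space $L^{k/2,2}$ \cite{Pe}. Since $1-2s_k=4/k$, the second integral is at most $\int_0^\infty\big(R^{-1}\int_0^R(g^*)^2\big)^{k/4}dR$. Hardy's inequality with exponent $k/4>1$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:persist}
There are $c,C_1>0$, depending only on $k$, with the following property. Let $u$ be an $H^1$ blow-up solution, let $0<\rho^3\le\T$ and $b\ge1$, and suppose that $\beta(\T-\rho^3)\le b$. Then
\[
m\big(u(t),\,C_1b^{\frac{2k}{k+4}}\rho\big)\ge c\,b^{-1/\gamma_k}\qquad\text{for all }t\in[\T-\rho^3,\T).
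\]
\end{lemma}

\begin{proof}
By scaling take $\rho=1$, so that $\int_{\T-1}^{\T}\cH[u(t)]\,dt\le b$. Choose $t_0\in[\T-1,\T)$ with $\cH[u(t_0)]\le b$. Let $X=L^{k/2}$, $a=\kappa_X/2$, and
\[
t_1=\inf\{t\in[t_0,\T):\cC_X(u(t),1)>a\}.
\]
This set is nonempty, since otherwise Proposition \ref{prop} would bound $\cH[u(t)]$ up to $\T$. By continuity $\cC_X(u(t_1),1)\ge a$. We also have $\cH[u(t_1)]\le A_0b$, trivially if $t_1=t_0$ and by Proposition \ref{prop} otherwise. In view of \eqref{sup}, there is $y\in\R$ with
\begin{equation}\label{massbound}
\int_{|x-y|\le1}u(x,t_1)^2\,dx\ge(a/2)^{k/2}\,\|u(t_1)\|_{L^\infty}^{2-k/2}\gtrsim b^{-\frac{k-4}{k+4}} .
\end{equation}

For $R\ge1$ let $\phi(x)=\operatorname{sech}((x-y)/R)$ and $\mu(t)=\int\phi\,u(t)^2\,dx$. Kato's identity \cite{Ka}, which extends to $H^1$ solutions by mollification, reads
\[
\mu'=\int\phi'\big(-3u_x^2+2(k+1)F(u)\big)\,dx+\int\phi'''u^2\,dx .
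\]
Hence $|\mu'|\lesssim R^{-1}\cH[u]+\mu$. Gronwall's inequality, applied in either time direction, gives
\[
\mu(t_1)\lesssim\mu(t)+b/R\qquad\text{for all }t\in[\T-1,\T).
\]
Take $R=C_1b^{2k/(k+4)}$ with $C_1$ large. Then $b/R=C_1^{-1}b^{-(k-4)/(k+4)}$, and \eqref{massbound} yields $\mu(t)\gtrsim b^{-(k-4)/(k+4)}$. Covering $\R$ by intervals of length $R$, we see that $\mu(t)\lesssim R^{2s_k}m(u(t),R)$. Since $2s_k=(k-4)/k$, we obtain $m(u(t),R)\gtrsim b^{-3(k-4)/(k+4)}=b^{-1/\gamma_k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
$(i)$ There are $b\ge1$ and $\rho_j>0$ with $\rho_{j+1}<\rho_j/2$ and $\beta(\T-\rho_j^3)\le b$. Put $R_j=C_1b^{2k/(k+4)}\rho_j$. By Lemma \ref{lem:persist}, once $t\ge\T-\rho_j^3$ we have $m(u(t),R)\gtrsim b^{-1/\gamma_k}$ for all $R\in[R_j,2R_j]$. These intervals are disjoint, so the second integral in Lemma \ref{lem:hardy} tends to infinity as $t\uparrow\T$.

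$(ii)$ Fix a small $\rho_0>0$. Given $t$ close to $\T$, let $b=C|\log(\T-t)|^\gamma$ with $C$ large. Then $\beta(\T-\rho^3)\le b$ whenever $(\T-t)^{1/3}\le\rho\le\rho_0$. By Lemma \ref{lem:persist}, $m(u(t),R)\gtrsim b^{-1/\gamma_k}$ on an interval whose measure with respect to $dR/R$ is comparable to $|\log(\T-t)|$. Both bounds now follow from Lemma \ref{lem:hardy}.

Finally, if $u$ is of type II, then $\cH[u]\lesssim\|u_x\|_{L^2}^2$ by \eqref{GN}. The stated bound on $\|u_x\|_{L^2}$, in which we may take $\gamma\ge0$, would give $\beta(t)\lesssim|\log(\T-t)|^\gamma$ because $\alpha<1$. For $\gamma<\gamma_k$ this contradicts $(ii)$.
\end{proof}

\section{Solutions of Infinite Energy}\label{rough}

For part $(i)$ of Theorem \ref{thm:rough} we follow the profiles until one of them has accumulated a fixed Strichartz norm. This device is familiar from concentration-compactness arguments without conservation laws, such as \cite{KM}. Part $(ii)$ is the argument of \cite{Ke,FP}, together with the observation that only profiles at vanishing scales need to be counted.

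\begin{proof}[Proof of Theorem \ref{thm:rough}]
Let $t_n\uparrow\T$ be such that $\phi_n=u(t_n)$ is bounded in $\Hs$, and apply Theorem \ref{thm:profile}. We pass to subsequences freely.

Call $j$ \emph{large} if $U^j\notin S(\R)$. In that case $\|U^j(\sigma)\|_{\Hs}\ge\delta_0$ throughout the lifespan of $U^j$, and so $\|\psi^j\|_{\Hs}\ge\delta_0$. There are therefore finitely many large indices. Since $\|u_n\|_{S([0,\T-t_n))}=\infty$, part $(c)$ of Theorem \ref{thm:profile} shows that
\begin{equation}\label{bad}
\|U_n^{j_0}\|_{S([0,\T-t_n))}\to\infty\qquad\text{for some large }j_0 .
\end{equation}

\smallskip
\noindent\textbf{Step 1.} We prove $(i)$, whose hypothesis provides a sequence $t_n$ as above. By the blow-up criterion, $\tau\mapsto\|U_n^j\|_{S([0,\tau])}$ is continuous with values in $[0,\infty]$. By \eqref{bad}, there is $\tau_n\in(0,\T-t_n)$ with
\[
\max_{i\text{ large}}\|U_n^i\|_{S([0,\tau_n])}=1 .
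\]
We may assume that a fixed index $j$ attains the maximum. All profiles are bounded in $S([0,\tau_n])$, so $(c)$ applies on these intervals.

By a diagonal argument, $b_n^i:=\sigma_n^i+\tau_n/(h_n^i)^3$ converges to some $b^i\in[\sigma^i,\infty]$ for each $i$. We claim that $U^i$ lies in $S$ on a neighborhood of $[\sigma^i,b^i]$ in $[-\infty,\infty]$. If $b^i=\sigma^i$, this is $(b)$. Otherwise $U^i\in S((\sigma^i,b^i))$ by monotone convergence, and the claim follows from $(b)$ and, when $b^i$ is finite, the blow-up criterion. Thus for large $n$, the function $U_n^i$ agrees on $[0,\tau_n]$ with a rescaling of a fixed element of $S(\R)$. Moreover $b^j>\sigma^j$, since otherwise $\|U^j\|_{S([\sigma_n^j,b_n^j])}$ would tend to zero.

Fix a compact interval $I\subset(\sigma^j,b^j)$ of positive length. For $\sigma\in I$ set
\[
t_n(\sigma)=t_n+(h_n^j)^3(\sigma-\sigma_n^j),\qquad v_n(\sigma)=(g_n^j)^{-1}u(t_n(\sigma)).
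\]
For large $n$ we have $t_n(\sigma)\in[t_n,t_n+\tau_n]$, and
\[
\T-t_n(\sigma)\ge(h_n^j)^3(b_n^j-\sigma)\gtrsim(h_n^j)^3 .
\]
Hence $\lambda(t_n(\sigma))/h_n^j\to\infty$ uniformly on $I$.

By $(c)$ and Remark \ref{rem:weak}, $v_n\rightharpoonup U^j$ weakly in $S(I)$. The operator $D_x^{s_k}$ maps test functions into the dual of $S(I)$, so $D_x^{s_k}v_n\to D_x^{s_k}U^j$ as distributions. For every $R>0$, lower semicontinuity and scaling give
\[
\int_I\int_{|x|\le R}|D_x^{s_k}U^j|^2\le\liminf_{n\to\infty}\int_I\int_{|x|\le R}|D_x^{s_k}v_n|^2\le|I|\limsup_{t\uparrow\T}\Gamma(t).
\]
Since $j$ is large, the limit of the left side as $R\to\infty$ is at least $|I|\delta_0^2$. This proves $(i)$.

\smallskip
\noindent\textbf{Step 2.} We prove $(ii)$. Now $t_n\uparrow\T$ may be any sequence, and it suffices to show that $\limsup_n\Gamma(t_n)\ge\delta_0^2$. Write $j=j_0$. By \eqref{bad} and $(b)$, the intervals $[\sigma_n^j,\sigma_n^j+(\T-t_n)/(h_n^j)^3)$ leave a fixed neighborhood of $\sigma^j$. Thus $\sigma^j\ne+\infty$ and $(h_n^j)^3\lesssim\T-t_n$.

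Suppose that $\sigma^j=-\infty$. By the blow-up criterion we can choose $\varepsilon_n\to0$ with $\|u\|_{S([t_n-\varepsilon_n,t_n])}\to\infty$. The same reasoning on the intervals $[-\varepsilon_n,0]$ produces a large index $i$ with $\sigma^i\ne-\infty$ and $(h_n^i)^3\lesssim\varepsilon_n$. In particular $i\ne j$. Let
\[
e_n=g_n^iV(\sigma_n^i)\psi^i+g_n^jV(\sigma_n^j)\psi^j,\qquad d=\|\psi^i\|_{\Hs}^2+\|\psi^j\|_{\Hs}^2\ge2\delta_0^2 .
\]
By Remark \ref{rem:weak}, both $\|e_n\|_{\Hs}^2$ and $\langle u(t_n),e_n\rangle_{\Hs}$ tend to $d$. Since $h_n^i$ and $h_n^j$ tend to zero, $\|e_n-P_{>N}e_n\|_{\Hs}\to0$ for each $N$. The Cauchy-Schwarz inequality then gives $\liminf_n\|P_{>N}u(t_n)\|_{\Hs}\ge\sqrt2\,\delta_0$ for every $N$, contrary to the hypothesis.

Hence $\sigma^j$ is finite. By \eqref{weak}, $(g_n^j)^{-1}u(t_n)\rightharpoonup V(\sigma^j)\psi^j$ in $\Hs$, and this limit has norm at least $\delta_0$. As $\lambda(t_n)/h_n^j\to\infty$, lower semicontinuity gives $\liminf_n\Gamma(t_n)\ge\delta_0^2$ along our subsequence.
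\end{proof}

\end{document}
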